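\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\les}{\leq_s}

\title[The $*$-operation and Schur-positivity]{Short proofs of some
inequalities between Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergeron, Biagioli and Rosas established the $*$-conjecture of Fomin, Fulton,
Li and Poon, or its skew version, for four infinite families of pairs of
shapes. We give a short elementary proof of their theorem, and we enlarge one
of the families from weak ribbons to all skew shapes. We also recover their
reduction of the bounded height case to finitely many pairs, with a smaller
bound.
\end{abstract}
\maketitle
\tableofcontents

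\section{Introduction}

While working on the singular values of off-diagonal blocks of matrices, Fomin,
Fulton, Li and Poon \cite{FFLP} were led to a transformation
$$(\mu,\nu)\longmapsto(\mu,\nu)^*=(\lambda,\rho)$$
of ordered pairs of partitions, the \emph{$*$-operation}. If $\mu$ and $\nu$ are
padded with zeros to a common length $n$, it is given by
\begin{equation}\label{def}
\begin{aligned}
\lambda_i&=\mu_i-i+\#\{m\leq n\mid \nu_m-m\geq\mu_i-i\},\\
\rho_i&=\nu_i-i+1+\#\{m\leq n\mid \mu_m-m>\nu_i-i\}.
\end{aligned}
\end{equation}
The result is a pair of partitions of total size $|\mu|+|\nu|$.

Our notation for symmetric functions is that of \cite{Mac}. Thus $c_{\mu\nu}^\theta$
is the coefficient of $s_\theta$ in $s_\mu s_\nu$. We write $f\les g$ when $g-f$
is \emph{Schur-positive}, that is, a non-negative combination of Schur
functions. This order is preserved by the involution $\omega$ and by
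multiplication by a Schur-positive function. The following is
\cite[Conjecture 5.1]{FFLP}.

\begin{conj}[Fomin-Fulton-Li-Poon]\label{fflp}
If $(\mu,\nu)^*=(\lambda,\rho)$, then $s_\mu s_\nu\les s_\lambda s_\rho$.
\end{conj}

As a first example, let $[P]$ be $1$ or $0$ according as $P$ is true or false.
On one-part partitions the operation reads
\begin{equation}\label{onepart}
(p,q)^*=(p-[p>q],\ q+[p>q]),
\end{equation}
and the conjecture is the familiar consequence of the Jacobi-Trudi identity
\begin{equation}\label{hh}
h_ph_q\les h_{p-1}h_{q+1}\qquad(p>q).
\end{equation}

Bergeron, Biagioli and Rosas \cite{BBR} extended the conjecture to skew shapes
and proved it for four families. Their argument for hooks and for two-row shapes
calls for an injection of tableaux for each relative position of the two
partitions, and representative cases are worked out. Later, Lam, Postnikov and
Pylyavskyy \cite{LPP} obtained general inequalities between products of Schur
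functions from Temperley-Lieb immanants, and Speyer \cite{Spe} obtained further
ones from the octahedron recurrence and discrete convexity. Related inequalities
for hooks are derived in \cite{GLXYZ} by expanding the products.

In this paper we prove the main theorem of \cite{BBR} without using any of these
results. We need the Littlewood-Richardson rule and the $2\times2$ Giambelli
identity. The proof rests on a description of the $*$-operation cell by cell, on a
single injection that writes $1$'s in vacated cells, and on the fact that a
tableau with two rows of $\mu$ removed and two letters depends on one parameter.

\section{Combinatorial properties of the $*$-operation}

We identify a partition with its diagram, drawn in the French way: the cell
$(i,j)$, with $i,j\geq1$, lies in row $i$ from the bottom and column $j$ from the
left. The empty partition is denoted $0$. The proofs for this section are in
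Section \ref{sec:proofs}.

\begin{prop}[Cell formula]\label{cells}
If $(\mu,\nu)^*=(\lambda,\rho)$, then
$$\lambda=\{(i,j)\mid \mu_i+\nu'_j\geq i+j\},\qquad
\rho=\{(i,j)\mid \nu_i+\mu'_j\geq i+j-1\}.$$
\end{prop}

Two properties, found in \cite{BBR} by other means, can be read off at once. The
first is that
\begin{equation}\label{transpose}
(\nu',\mu')^*=(\lambda',\rho').
\end{equation}
The second is that $\lambda$ and $\rho$ can only grow when $\mu$ and $\nu$ do. So
for skew shapes $\mu/\alpha$ and $\nu/\beta$ we may set
$$(\mu/\alpha,\nu/\beta)^*:=(\lambda/\gamma,\rho/\delta),\qquad
\text{where }(\gamma,\delta)=(\alpha,\beta)^*.$$

\begin{conj}[Bergeron-Biagioli-Rosas]\label{bbr}
With this notation,
$s_{\mu/\alpha}s_{\nu/\beta}\les s_{\lambda/\gamma}s_{\rho/\delta}$.
\end{conj}

By (\ref{transpose}) and the involution $\omega$, this holds for
$(\mu/\alpha,\nu/\beta)$ exactly when it holds for the \emph{conjugate pair}
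$(\nu'/\beta',\mu'/\alpha')$.

We write $(a|b)$ for the hook $(a+1,1^b)$, with \emph{arm} $a\geq0$ and \emph{leg}
$b\geq0$. Here is the effect of the operation on the families that concern us.

\begin{lemm}\label{explicit}\leavevmode
\begin{itemize}
\item[\bf (a)] We have $((a|b),(c|d))^*=((a^*|d^*),(c^*|b^*))$, where
$(a^*,c^*)=(a,c)^*$ and $(d^*,b^*)=(d,b)^*$ are given by {\rm(\ref{onepart})}.
\item[\bf (b)] We have $((a,b),(c,d))^*=(\lambda,\rho)$, where
\begin{align*}
\lambda&=\big(a-[a>c]+[d>a],\ \ b-[b>d]-[b>c+1]\big),\\
\rho&=\big(c+[a>c]+[b>c+1],\ \ d+[b>d]-[d>a]\big).
\end{align*}
\item[\bf (c)] For a skew shape $D$, we have $(0,D)^*=(\overline D,\underline D)$,
where
$$\overline D=\{(i,j)\mid (i+j,j)\in D\},\qquad
\underline D=\{(i,j)\mid (i,i+j-1)\in D\}.$$
\end{itemize}
\end{lemm}

\section{Main results}

The first statement is proved in Section \ref{sec:special}.

\begin{theo}\label{main}
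Conjecture \ref{bbr}, or Conjecture \ref{fflp} for straight shapes, is true for
\begin{itemize}
\item[\bf (1)] two hooks;
\item[\bf (2)] two partitions with at most two rows each, or with at most two
columns each;
\item[\bf (3)] $(\mu/\alpha,\nu/\beta)$, when each of $\mu,\nu,\alpha,\beta$ is a hook
or is empty;
\item[\bf (4)] $(0,\nu/\beta)$, for every skew shape $\nu/\beta$.
\end{itemize}
\end{theo}

This contains \cite[Theorem 3.1]{BBR}, where part (4) is stated for weak ribbons,
the skew shapes with no $2\times2$ square. The second statement is proved in
Section \ref{sec:reduction}.

\begin{theo}\label{finite}
Fix a partition $\nu$ and an integer $p\geq1$. If Conjecture \ref{fflp} holds for
the pairs $(\mu,\nu)$ with $\ell(\mu)\leq p$ and
$$\mu_1\leq p\,\nu_1+\binom{p+1}{2},$$
then it holds for all pairs $(\mu,\nu)$ with $\ell(\mu)\leq p$.
\end{theo}

This contains \cite[Theorem 3.2]{BBR}, which assumes $\ell(\nu)\leq p$ and has the
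bound $p(\nu_1+p)$.

\section{Proofs of the combinatorial properties}\label{sec:proofs}

\begin{proof}[\bf Proof of Proposition \ref{cells}]
Neither set has a cell above row $n$, so let $i\leq n$. Put $r=i+j-\mu_i$. Then
$\lambda_i\geq j$ says that at least $r$ of the decreasing numbers $\nu_m-m$ are
$\geq\mu_i-i$. We claim that this is equivalent to $\nu'_j\geq r$. Both statements are
true if $r\leq0$ and false if $r>n$, and otherwise both say that $\nu_r\geq j$. In the
same way, with $r=i+j-1-\nu_i$, the inequality $\rho_i\geq j$ is equivalent to
$\mu'_j\geq r$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{explicit}]
For (a), the cell formula shows that $\lambda$ and $\rho$ contain $(1,1)$ but not
$(2,2)$, so they are hooks. Their arms come from (\ref{def}) with $i=1$, where only
$m=1$ can contribute. Their legs then come from (\ref{transpose}). Part (b) is
(\ref{def}) with $n=2$. Part (c) is the cell formula with $\mu=0$, applied to the
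outer and inner shapes of $D$.
\end{proof}

\section{Background on Littlewood-Richardson coefficients}

We read a semistandard tableau row by row from the bottom, each row from right to
left. It is an \emph{LR-filling} if, at every stage of the reading, each letter $k$
has occurred at least as often as $k+1$. The Littlewood-Richardson rule
\cite[I.9]{Mac} states that the coefficient of $s_\nu$ in $s_{\theta/\mu}$, which is
$c_{\mu\nu}^\theta$, counts the LR-fillings of shape $\theta/\mu$ and type $\nu$.

For distinct cells, write $(i,j)\prec(i',j')$ if $i\leq i'$ and $j\geq j'$. The first
cell is then read before the second. In an LR-filling we number the occurrences of
each letter in the order of reading, so that their columns strictly decrease. The next
facts are classical. The second one underlies Zelevinsky's pictures \cite{Zel}; see also
\cite[Section 1]{vL}.

\begin{lemm}\label{basic}
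In an LR-filling of shape $\theta/\mu$ and type $\nu$,
\begin{itemize}
\item[\bf (a)] we have $\theta_i\leq\mu_i+\nu_1$ for all $i$;
\item[\bf (b)] the cell of the $m$th $k$ is $\prec$ the cell of the $m$th $k+1$.
\end{itemize}
\end{lemm}

\begin{proof}[\bf Proof]
(a) Once the $m$th $x$ has been read, each $y\leq x$ has occurred at least $m$ times. So
the occurrence numbers strictly increase as a row is read, and they are at most $\nu_1$.

(b) Call the two cells $(i,j)$ and $(i',j')$. The first is read earlier and has the
smaller entry, so $i<i'$. Suppose that $j<j'$, with $m$ as large as possible. The cell
$(i',j'-1)$ is then in the shape, with an entry $>k$ and $\leq k+1$, so it holds the
$(m+1)$st $k+1$. The $(m+1)$st $k$ lies in a column $<j\leq j'-1$, contrary to the choice
of $m$.
\end{proof}

The following injection appears in \cite{BBR} for one cell, in one of the two-row cases.

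\begin{lemm}[Transfer]\label{transfer}
Let $k\geq 0$, and suppose that $\mu_i-k\geq\mu_{i+1}+\nu_1$. If moving $k$ cells from row
$i$ of $\mu$ to the first row of $\nu$ produces $\tilde\mu$ and $\tilde\nu$, then
$s_\mu s_\nu\les s_{\tilde\mu}s_{\tilde\nu}$.
\end{lemm}

\begin{proof}[\bf Proof]
Given an LR-filling of $\theta/\mu$ of type $\nu$, write $1$ in the $k$ cells of
$\mu/\tilde\mu$. These cells begin their row and have no entry below them. They have no
entry above them either, since $\theta_{i+1}\leq\mu_{i+1}+\nu_1\leq\mu_i-k$. So the new
tableau is semistandard. Extra $1$'s cannot spoil the condition on the reading, so we have
an injection into the LR-fillings of $\theta/\tilde\mu$ of type $\tilde\nu$.
\end{proof}

\section{Proof of the special instances}\label{sec:special}

\begin{proof}[\bf Proof of part (1) of Theorem \ref{main}]
Let $\mu=(a|b)$ and $\nu=(c|d)$, so that $\lambda=(a^*|d^*)$ and $\rho=(c^*|b^*)$. If
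$a\leq c+1$, then $a^*,c^*$ are just $a,c$ in weakly increasing order. If $a\geq c+2$, we
may transfer either $1$ or $a-c-1$ cells from the arm of $\mu$ to that of $\nu$, by Lemma
\ref{transfer}. This replaces the arms by $a^*$ and $c^*$, \emph{attached to the two legs
in whichever way we choose}. Applying $\omega$, the same remarks hold for the legs $d,b$.

So if $a\geq c+2$ or $d\geq b+2$, one or two transfers lead from $s_\mu s_\nu$ to
$s_\lambda s_\rho$; we use the last one to match arms and legs correctly. Otherwise the arms
and legs are unchanged, and $\rho$ has both the longer arm and the longer leg. Then either
$\{\mu,\nu\}=\{\lambda,\rho\}$, or $c^*>a^*$, $b^*>d^*$ and
$$s_\lambda s_\rho-s_\mu s_\nu
=s_{(c^*|b^*)}s_{(a^*|d^*)}-s_{(c^*|d^*)}s_{(a^*|b^*)}
=s_{(c^*,a^*|b^*,d^*)},$$
by Giambelli's identity in Frobenius notation \cite[I.3, Example 9]{Mac}.
\end{proof}

The next lemma is the two-part case of \cite[Corollary 1]{Spe}, and the idea of combining
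bounds on differences with the symmetry $c_{\mu\nu}^\theta=c_{\nu\mu}^\theta$ is Speyer's.
With two parts, the idea can be applied directly to LR-fillings.

\begin{lemm}\label{between}
Let $\mu,\nu,\tilde\mu,\tilde\nu$ be partitions with at most two rows, such that
$\mu+\nu=\tilde\mu+\tilde\nu$. Suppose that, for each of the linear forms $x_1$, $x_2$ and
$x_1-x_2$, the value at $\tilde\mu$ lies weakly between the values at $\mu$ and at $\nu$. Then
$s_\mu s_\nu\les s_{\tilde\mu}s_{\tilde\nu}$.
\end{lemm}

\begin{proof}[\bf Proof]
Fix $\sigma=\mu+\nu$, and fix $\theta$ with $m:=c_{\mu\nu}^\theta>0$, so that $\theta$ has at
most four rows. Consider any two partitions with $(a,b)+(c,d)=\sigma$. An LR-filling of
$\theta/(a,b)$ of type $(c,d)$ has only $1$'s in its first row. It is determined by the shape
$(\theta_1,r,t)$ formed by $(a,b)$ together with the $1$'s, and here $r=\sigma_1+b-\theta_1-t$.
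Such a filling is semistandard when
$$\theta_1\geq a\geq r\geq b\geq t,\qquad \theta_2\geq r\geq\theta_3\geq t\geq\theta_4,$$
and the condition on its reading is that $\theta_2-r\leq\theta_1-a$ and $d-\theta_4\leq c-t$.
After eliminating $r$, $c$ and $d$, we are left with $a\leq\theta_1$ and
$$\begin{array}{rcccl}
\theta_4&\leq&t&\leq&\min(\theta_3,\ \sigma_1-\theta_1),\\
\sigma_1-\theta_1-\theta_2&\leq&t-b&\leq&\min(0,\ \sigma_1-\theta_1-\theta_3),\\
\sigma_1-\theta_1&\leq&t+a-b&\leq&\min(\sigma_1-\theta_2,\ \sigma_1-\sigma_2+\theta_4).
\end{array}$$
All that matters is that each bound on $t$ is a constant plus one of $0$, $b$, $b-a$. There are
at least $m$ fillings exactly when $a\leq\theta_1$ and each upper bound on $t$ exceeds each lower
bound by at least $m-1$. These conditions confine each of $a$, $b$ and $a-b$ to an interval. They
hold for $(a,b)=\mu$, and also for $(a,b)=\nu$ since $c_{\nu\mu}^\theta=m$. Hence they hold for
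$(a,b)=\tilde\mu$.
\end{proof}

\begin{proof}[\bf Proof of part (2) of Theorem \ref{main}]
By conjugation we need only treat $\mu=(a,b)$ and $\nu=(c,d)$. We refer to Lemma
\ref{explicit}(b).

If $d>a$, the other brackets vanish, and the operation moves one cell from the second row of $\nu$
to the first row of $\mu$. This is Lemma \ref{transfer}.

If $d\leq a$ and $b\leq c+1$, then $(\lambda,\rho)=(\mu-\varepsilon,\nu+\varepsilon)$ with
$\varepsilon=([a>c],[b>d])$. Each of the forms $x_1$, $x_2$, $x_1-x_2$ takes a value $0$ or $\pm1$ at
$\varepsilon$, and a nonzero value has the same sign as the value at $\mu-\nu$. So Lemma
\ref{between} applies.

If $b>c+1$, Lemma \ref{transfer} takes us to $((a,b-1),(c+1,d))$. Since $a>c+1$ and $b-1>d$, Lemma
\ref{between} then takes us to $((a-1,b-2),(c+2,d+1))$, which is $(\lambda,\rho)$.
\end{proof}

\begin{proof}[\bf Proof of part (3) of Theorem \ref{main}]
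Let $\mu=(a|b)$, $\nu=(c|d)$, $\alpha=(a_0|b_0)$ and $\beta=(c_0|d_0)$. As in \cite{BBR}, we use
$s_{\mu/\alpha}=h_{a-a_0}e_{b-b_0}$. Put $p=a-a_0$, $q=c-c_0$ and $\eta=[a>c]-[a_0>c_0]$. By Lemma
\ref{explicit}(a), the operation replaces the factor $h_ph_q$ of $s_{\mu/\alpha}s_{\nu/\beta}$ by
$h_{p-\eta}h_{q+\eta}$. If $\eta\neq0$, it has the same sign as $p-q=(a-c)-(a_0-c_0)$, so
$h_ph_q\les h_{p-\eta}h_{q+\eta}$ by (\ref{hh}). The two factors $e$ are treated in the same way, and
we multiply the two inequalities.

It remains to allow empty partitions. Up to conjugation, the only case not covered by parts (1) and (4)
is $\alpha=0$, with $\mu,\nu,\beta$ as above. Then $(0,\beta)^*=((1^{d_0}),(c_0+1))$, and it is enough to
show that
$$s_{(a|b)}h_{c-c_0}\les s_{(a^*|b)}h_{c^*-c_0},\qquad
s_{(a^*|b)}e_{d-d_0}\les s_{(a^*|d^*)/(1^{d_0})}\,e_{b^*}.$$
The first inequality is Lemma \ref{transfer} with $k=[a>c]$, and is trivial if $k=0$. When $d_0=0$, the
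second is the conjugate form of that lemma: move $b-d$ cells from the hook to the column if $d\leq b$, and
$d-b-1$ cells the other way if $d>b$. When $d_0>0$, the right side is $h_{a^*}e_{d^*-d_0+1}e_{b^*}$, and
Pieri's rule bounds the left side by $h_{a^*}e_{b+1}e_{d-d_0}$. These two products are equal if $d>b$, and
(\ref{hh}) compares them if $d\leq b$.
\end{proof}

\begin{proof}[\bf Proof of part (4) of Theorem \ref{main}]
Let $D=\nu/\beta$. Place $\overline D$ strictly above and strictly to the left of $\underline D$, to form a
skew shape $E$ with $s_E=s_{\overline D}s_{\underline D}$. By Lemma \ref{explicit}(c), there is a bijection
$\varphi:D\to E$ given by
$$\varphi(i,j)=\begin{cases}(i-j,\,j)\in\overline D&\text{if } j<i,\\
(i,\,j-i+1)\in\underline D&\text{if } j\geq i.\end{cases}$$
For instance, on $D=333/1$ it acts as
$$\begin{matrix}f&g&h\\c&d&e\\&a&b\end{matrix}\qquad\longmapsto\qquad
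\left(\ \begin{matrix}f&\\c&g\end{matrix}\quad,\quad
\begin{matrix}h&&\\d&e&\\&a&b\end{matrix}\ \right).$$
We claim that $\varphi$ carries LR-fillings of $D$ to LR-fillings of $E$. Since this map on fillings is
injective and preserves the type, the claim gives $s_D\les s_E$.

Two adjacent cells of $E$ come either from cells of $D$ adjacent in the same way, or from diagonal neighbours
$(i,j)$ and $(i+1,j+1)$, in this order. Entries strictly increase along the diagonals of a semistandard skew
tableau, so the new filling is semistandard.

Next, $(i,j)\prec(i',j')$ implies $j-i>j'-i'$. It follows that $\varphi$ preserves $\prec$ on each of the two
parts of $D$. If the two cells lie in different parts, the first goes to $\underline D$ and the second to
$\overline D$, so $\prec$ is again preserved. By Lemma \ref{basic}(b), each $k+1$ of the new filling is thus
read after its own copy of $k$, which proves the claim.
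\end{proof}

\section{Reduction to finitely many pairs for bounded height}\label{sec:reduction}

The argument here is the column removal of \cite{BBR}, with a tighter count.

\begin{proof}[\bf Proof of Theorem \ref{finite}]
We use induction on $\mu_1$. If $\mu_1$ exceeds the stated bound, which is $\sum_{k=1}^p(\nu_1+k)$, then
$\mu_k-\mu_{k+1}>\nu_1+k$ for some $k\leq p$. Let a hat denote subtraction of $1$ from the first $k$ parts.
For $i\leq k$, the number $\mu_i-i$ exceeds every $\nu_m-m$, even after it is lowered by $1$. So (\ref{def})
gives
$$(\hat\mu,\nu)^*=(\hat\lambda,\rho)\qquad\text{and}\qquad\lambda_k=\mu_k-k.$$
If $c_{\mu\nu}^\theta>0$, then Lemma \ref{basic}(a) yields
$$\theta_{k+1}\leq\mu_{k+1}+\nu_1<\lambda_k<\mu_k\leq\theta_k.$$
In both $\theta/\mu$ and $\theta/\lambda$, the first $k$ rows therefore share no column with the others, even
after sliding one step to the left. Hence $s_{\theta/\mu}=s_{\hat\theta/\hat\mu}$ and
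$s_{\theta/\lambda}=s_{\hat\theta/\hat\lambda}$, the last two being zero if $\lambda\not\subseteq\theta$. By
induction,
$$c_{\mu\nu}^\theta=c_{\hat\mu\nu}^{\hat\theta}\leq c_{\hat\lambda\rho}^{\hat\theta}=c_{\lambda\rho}^\theta.\qedhere$$
\end{proof}

\section{Final remarks}

Conjectures \ref{fflp} and \ref{bbr} are not settled here, and to our knowledge they remain open. The cell
formula holds for all pairs, but a mere relocation of cells, as in part (4), cannot prove them in general.
Already in (\ref{hh}), the cell that moves must depend on the filling. It would be interesting to find one
construction that includes both this relocation and Lemma \ref{between}.

\end{document}
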